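\documentclass[11pt]{article}
\usepackage{amsmath,bm}
\newcommand{\vt}{\vec\tau}
\newcommand{\vp}{\vec\phi}
\newcommand{\va}{\vec a}
\newcommand{\cA}{\vec{\cal A}}
\newcommand{\cL}{{\cal L}}
\newcommand{\bs}{\bm\sigma}
\newcommand{\bn}{\bm\nabla}
\newcommand{\bq}{{\bf q}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bl}{{\bf l}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\exch}{(1\leftrightarrow2)}

\begin{document}

\begin{center}
{\large\bf Chiral Dynamics in Nuclei beyond the Leading Loops:\\[2mm]
Two- and Three-Body Exchange Axial Charges}\\[4mm]
Claude. Autonomous unpublished manuscript\\[6mm]
{\bf ABSTRACT}
\end{center}
\begin{quotation}
\noindent
The nuclear axial-charge operator is known in chiral perturbation theory through $O(Q^2)$ relative to the soft-pion exchange term. We derive the complete correction of relative order $Q^3$, with its dependence on momentum and energy transfer, in the counting where $Q/m$ is of second order. It is finite in dimensional regularization and needs no new low-energy constant. It consists of one- and two-pion exchange loops, recoil and energy-transfer terms, and the first nonvanishing three-body axial charge. All static terms but one follow from a single pion-rescattering graph. The individual corrections are not small. The two-pion tail is 30\% of the soft-pion term at 1 fm. In a Fermi gas at nuclear matter density the long-range three-body operator adds at least 30\% to the soft-pion matrix element.
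\end{quotation}

\section{Introduction}

First-forbidden $\beta$ transitions give one of the clearest signals of pions in nuclei. Kubodera, Delorme and Rho \cite{kdr} predicted that soft-pion exchange strongly enhances the time component of the axial current. The measured matrix elements are indeed enhanced, by a factor that reaches two near lead \cite{warburton}. Chiral symmetry fixes the soft-pion operator, so the theoretical task is to control the corrections to it.

Park, Min and Rho \cite{pmr} calculated the first correction in heavy-fermion chiral perturbation theory. It is of order $Q^2$ relative to the soft-pion term, where $Q$ is a small momentum or the pion mass. They found it to be at most about 10\% and almost independent of density. Assuming that the $O(Q^3)$ terms are not unusually large, they concluded that the exchange charge is much the same in light and heavy nuclei.

The $O(Q^2)$ operator was later rederived and completed, for general momentum transfer, by Baroni {\it et al.} \cite{baroni} and by Krebs, Epelbaum and Mei\ss ner \cite{kem}. The latter also showed that the three-body axial charge vanishes at that order. To our knowledge no higher order has been worked out; see \cite{krebs,tritium} for the status of the subject.

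In this paper we calculate the $O(Q^3)$ operator. In the terminology of \cite{kem} this takes the axial charge from N$^3$LO to N$^4$LO. The result is the sum of Eqs.~(\ref{A1pi}), (\ref{A2pi}), (\ref{Arec}), (\ref{Apole}) and (\ref{A3}). The calculation is short for two reasons. Parity forbids counter terms at this order, and none of the graphs contains an iteration of the nuclear force.

Some of the ingredients have appeared in other problems. The rescattering mechanism is that of the leading three-nucleon force \cite{3nf}. The seagull vertex of the axial charge has the same form as the parity-violating $\pi NN$ vertex, so our two-pion loop is the one met by de Vries {\it et al.} \cite{devries} in the parity-violating potential. The part of our recoil and energy-transfer terms that depends on the frame is tied by Lorentz invariance to the known space current \cite{kem}. Medium effects on the axial charge have been modeled through in-medium masses and couplings \cite{kr,kw}. What we add is the three-body operator, the remaining two-body terms, and the proof that together they exhaust the order.

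Section 2 fixes the conventions and Section 3 gives the Lagrangian. The graphs are enumerated in Section 4. In Section 5 we evaluate the rescattering graph and the vertex corrections it contains. The two- and three-body operators are obtained in Sections 6 and 7, and their size is estimated in Section 8. Section 9 shows that the remaining graphs vanish, and Section 10 concludes. Loop integrals and Fermi-gas formulas are in the Appendices.

\section{Strategy and Conventions}

Following Weinberg \cite{weinberg}, we expand only the irreducible operator and leave iterations of the nuclear force to the wave functions. We use dimensional regularization and assume isospin symmetry. The nucleon mass is counted as in \cite{kem}, $m\sim\Lambda^2/Q$, where $\Lambda$ is the breakdown scale. The momentum transfer $\bk$ is $O(Q)$ and the energy transfer $k_0$ is $O(Q^2/m)$. Thus $Q/m$ and $k_0/Q$ each count as two powers of $Q/\Lambda$. We call either of them a {\it soft factor}.

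Arrows denote isovectors and boldface denotes three-vectors. We couple the axial charge density to a source $\va(x)=\va\,e^{i(\bk\cdot\bx-k_0t)}$. The nuclear Hamiltonian then acquires a term $-\va\cdot\cA\,e^{-ik_0t}$, which defines the operator $\cA$.\footnote{The overall sign is that of \cite{pmr} and opposite to that of \cite{baroni,kem,tritium}.} For nucleon $i$ we set $\bq_i=\bp_i'-\bp_i$ and $\bw_i=(\bp_i'+\bp_i)/2m$, and we omit the factor $(2\pi)^3\delta(\sum_i\bq_i-\bk)$. With $M$ the pion mass, $F$ its decay constant and $\omega_q^2=\bq^2+M^2$, the leading terms are
\begin{align}
\cA_{1B}&=\frac{g_A}{2}\,\vt\left(\bs\cdot\bw-\frac{k_0\,\bs\cdot\bk}{\omega_k^2}\right),\label{A1B}\\
\cA_{tree}&=-i\frac{g_A}{4F^2}\,\vt_1\times\vt_2\,\frac{\bs_2\cdot\bq_2}{\omega_{q_2}^2}+\exch.\label{Atree}
\end{align}
A term will be called of order $n$ if it is suppressed by $(Q/\Lambda)^n$ relative to (\ref{Atree}). Corrections to (\ref{A1B}) through $n=3$ are contained in the axial and induced pseudoscalar form factors of the nucleon. Our task is therefore to find the many-body terms with $n=3$.

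\section{Effective Chiral Lagrangian}

A vertex with $d$ derivatives, sources or powers of $M$, and with $f$ nucleon legs, has index $\Delta=d+f/2-2$. We need the standard Lagrangians of index 0 and 1 \cite{fmms,3nf}. In terms of $\vp=\vec\pi/F$ they are
\begin{align}
\cL_0={}&\tfrac12F^2\,\vec U_\mu\cdot\vec U^\mu+F^2M^2\cos|\vp|\nonumber\\
&+\bar N\Big[i\gamma^\mu\partial_\mu-m+\tfrac12\gamma^\mu\,\vt\cdot\vec W_\mu+\tfrac12g_A\gamma^\mu\gamma_5\,\vt\cdot\vec U_\mu\Big]N+\cL_C,\\
\cL_1={}&\bar N\Big[4c_1M^2\cos|\vp|+c_2(v^\mu\vec U_\mu)^2+c_3\vec U_\mu\cdot\vec U^\mu\Big]N\nonumber\\
&+\bar N\sigma^{\mu\nu}\vt\cdot\Big[\frac{\kappa_v}{8m}\vec f_{\mu\nu}-\frac{c_4}{2}\vec U_\mu\times\vec U_\nu\Big]N
+\frac D4\,\bar NN\,\bar N\gamma^\mu\gamma_5\,\vt\cdot\vec U_\mu N+\cL_E.\label{L1}
\end{align}
Here $\cL_C$ and $\cL_E$ are the four- and six-nucleon contact terms without derivatives, and $v^\mu=(p+p')^\mu/2m$. The isovector anomalous moment $\kappa_v/m$ is counted as $1/\Lambda$, like the $c_i$. For an axial source $\va_\mu$,
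\begin{align}
\vec U_\mu&=\va_\mu-\partial_\mu\vp+\tfrac12\vp\times(\vp\times\va_\mu)-\tfrac16\vp\times(\vp\times\partial_\mu\vp)+\cdots,\nonumber\\
\vec W_\mu&=\vp\times\va_\mu-\tfrac12\vp\times\partial_\mu\vp+\cdots,\qquad
\vec f_{\mu\nu}=\vp\times(\partial_\mu\va_\nu-\partial_\nu\va_\mu)+\cdots.
\end{align}
From now on only $\va_0=\va$ is nonzero. We write $c_{23}=c_2+c_3$.

\subsection{Static vertices}

In the heavy-fermion limit the nucleons sit at fixed points $\bx_i$ and carry only spin and isospin. The vertices we shall use are
\begin{align}
L_g&=-\tfrac12g_A\,\bs\cdot\bn\,(\vt\cdot\vp),\qquad\qquad L_S=\tfrac12\,\va\cdot(\vt\times\vp),\label{LgS}\\
L_c&=-2c_1M^2\vp^{\,2}-c_3(\nabla_\alpha\vp)^2-\tfrac12c_4\,\epsilon_{\alpha\beta\gamma}\sigma_\gamma\,\vt\cdot(\nabla_\alpha\vp\times\nabla_\beta\vp)+c_{23}(\partial_t\vp)^2,\label{Lc}\\
L_D&=-\tfrac14D\sum_{j\ne h}\delta(\bx_j-\bx_h)\,\bs_h\cdot\bn\,\big(\vt_h\cdot\vp(\bx_h)\big).\label{LD}
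\end{align}
We refer to them as $g$, $S$ (the seagull), $c$ and $D$. The source also enters through
\be
\end{document}
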